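# A short proof of the boundary Harnack principle for subordinate Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the boundary Harnack principle of Kim, Song and Vondraček, for arbitrary open sets and with a constant independent of the set. The key estimate says that a process leaving a ball jumps over a surrounding shell with probability bounded below, uniformly in the width of the shell. The theorem then follows by summing a geometric series. The only probabilistic tools are the strong Markov property and the formulas of Dynkin and Ikeda–Watanabe.

## 1. Introduction

Let $W$ be Brownian motion in $\mathbb R^d$, $d\ge1$, with generator $\Delta$. Let $S$ be an independent subordinator with Laplace exponent
$$
\phi(\lambda)=\lambda^{\alpha/2}\ell(\lambda),\qquad 0<\alpha<2, \tag{1}
$$
where $\ell$ is positive and slowly varying at infinity. Put $X_t=W_{S_t}$ and $\tau_V=\inf\{t\ge0:X_t\notin V\}$. A Borel function $u:\mathbb R^d\to[0,\infty)$ is *regular harmonic* in a bounded open set $V$ if $u(x)=\mathbb E_xu(X_{\tau_V})$ for all $x\in V$.

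**Theorem.** *Assume (1) and let $0<M<\infty$. There is a constant $C=C(d,\phi,M)$ with the following property. Let $D\subset\mathbb R^d$ be open, $Q\in\mathbb R^d$ and $0<r\le1$. Let $u,v\ge0$ be regular harmonic in $D\cap B(Q,2r)$ and vanish on $B(Q,2r)\setminus D$ and outside $B(Q,M)$. Then*
$$
u(x)\,v(x')\le C\,u(x')\,v(x)\qquad\text{for all }x,x'\in D\cap B(Q,r). \tag{2}
$$
*If $\phi$ is a complete Bernstein function, then $M=\infty$ is also allowed.*

This contains the main theorem of Kim, Song and Vondraček [11, Theorem 4.8]. There $d\ge2$, $\phi$ is a complete Bernstein function satisfying (1) and several further conditions, $D$ is bounded and $\kappa$-fat, $Q\in\partial D$, and $r<1$ is small. Their conclusion compares $u/v$ at $x\in D\cap B(Q,r/2)$ with its value at a reference point $A_r(Q)\in D\cap B(Q,r)$. It is (2) for these two points, taken in both orders. We do not revisit their application of the theorem to Martin boundaries.

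### Previous proofs

For isotropic stable processes, the principle is due to Bogdan [2] in Lipschitz domains, Song and Wu [16] in $\kappa$-fat sets, and Bogdan, Kulczycki and Kwaśnicki [3] in arbitrary open sets. The main approaches for more general processes are as follows.

* The proof in [11] uses fluctuation theory to bound exit times and Poisson kernels of balls near the boundary. It also uses Green function asymptotics and the interior Harnack inequality. The extension to arbitrary open sets in [12] again uses fluctuation theory, Poisson kernel estimates and the Harnack inequality.
* Bogdan, Kumagai and Kwaśnicki [4] give a short reduction to a *local supremum estimate*, which bounds a harmonic function by its tail integral. That estimate is the hard part. They prove it using duality, a Green function bound and a specially constructed multiplicative functional. Grzywny and Kwaśnicki [9] obtain a supremum estimate for isotropic unimodal Lévy processes more simply, by averaging Poisson kernels.
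* Ros-Oton and Serra [14] give a short barrier argument for kernels comparable to $|w|^{-d-\alpha}$. It takes the supremum estimate from Caffarelli and Silvestre [5] and does not cover general $\ell$.
* Cao and Chen [6] dispense with duality and with Green function and Poisson kernel estimates, in the much wider setting of metric measure spaces. Their key exit probability estimate is proved by a box method.

### What is new

The contribution is the proof; uniformity in $D$ is already known from [12, 4, 6].

The usual application of Dynkin's formula to a cutoff function $f$ bounds $Lf$ by its supremum, where $L$ is the generator (see [16] and [4, Lemma 3.1]). We instead compare $Lf(z)$, *at each point $z$*, with the rate of jumps from $z$ over a shell. The resulting inequality, Lemma 2, is uniform in the width of the shell.

This one inequality supplies the exit time bound, the exit probability bound, and a contraction factor $q<1$ valid for every shell. We can therefore choose the shells after $q$, shrinking so slowly that the contraction beats the singularity of the jump kernel. The supremum estimate becomes the one-line recursion (13).

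No Green function or Poisson kernel estimate, Harnack inequality, duality, fluctuation theory, averaging over radii or box method is used. Nor do we need to know whether $X$ can leave a ball through its boundary sphere.

The other ideas are borrowed. The factorization (9) is the form of the principle used in [3, 12, 4], and its deduction from the supremum estimate follows [4, Lemma 3.2]. Using long jumps to gain a factor less than one is familiar from Bass and Levin [1]. Summing (13) is the standard absorption argument, as in [8]. Lemma 1 is a known type of estimate (compare [11, Theorem 3.2]), and we prove it directly.

## 2. Preliminaries

Write $B_t=B(0,t)$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $d$, $\phi$ and, when present, the parameters $R$ or $M$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

By (1), $S$ has no drift, so $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\mu(ds)$, where $\mu$ is its Lévy measure. Hence $X$ is a symmetric pure-jump Lévy process with Lévy density $j(|w|)$, where
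$$
j(t)=\int_0^\infty(4\pi s)^{-d/2}e^{-t^2/(4s)}\,\mu(ds) \tag{3}
$$
(see [15, Theorem 30.1]). The function $j$ is positive and decreasing.

Let $V$ be bounded and open, $x\in V$ and $\tau=\tau_V$. Then $\mathbb E_x\tau<\infty$, because $\tau$ is at most the exponential time of the first jump longer than $\operatorname{diam}V$. We use two classical identities.

*Dynkin's formula* [7, (5.8)]. If $f$ is a constant plus a function in $C_c^\infty(\mathbb R^d)$, then
$$
\mathbb E_xf(X_\tau)=f(x)+\mathbb E_x\int_0^\tau Lf(X_s)\,ds, \tag{D}
$$
where
$$
Lf(z)=\frac12\int\big(f(z+w)+f(z-w)-2f(z)\big)\,j(|w|)\,dw .
$$

*The Ikeda–Watanabe formula* [10]. If $g\ge0$ is Borel and vanishes on a neighbourhood of $\overline V$, then
$$
\mathbb E_xg(X_\tau)=\mathbb E_x\int_0^\tau\!\int g(y)\,j(|y-X_s|)\,dy\,ds. \tag{IW}
$$

We also use Pruitt's function [13],
$$
h(t)=\int\Big(1\wedge\frac{|w|^2}{t^2}\Big)\,j(|w|)\,dw .
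$$
Directly from the definition,
$$
h(t)\le h(s)\le(t/s)^2\,h(t)\qquad\text{for }0<s\le t. \tag{4}
$$

**Lemma 1.** *For every $R<\infty$ we have $h(t)\asymp t^dj(t)$ for $0<t\le R$. Consequently,*
$$
j(s)\lesssim(t/s)^{d+2}\,j(t)\qquad\text{for }0<s\le t\le R. \tag{5}
$$

*Proof.* Integrating only over $|w|<t$ gives $h(t)\gtrsim t^dj(t)$.

For the converse, (3), Brownian scaling and the inequalities $(1\wedge a)(1\wedge b)\le1\wedge ab\le(1\wedge a)(1+b)$ give
$$
h(t)=\int_0^\infty\mathbb E_0\Big[1\wedge\frac{s|W_1|^2}{t^2}\Big]\,\mu(ds)\asymp\int_0^\infty\Big(1\wedge\frac s{t^2}\Big)\,\mu(ds)\asymp\phi(t^{-2}),
$$
with constants depending only on $d$. For $0<\eta<1$, split the integral defining $h(t)$ at $|w|=\eta t$ and $|w|=t/\eta$:
$$
h(t)\le\eta^2h(\eta t)+|B_1|\,(t/\eta)^d\,j(\eta t)+h(t/\eta).
$$
By (1),
$$
\limsup_{t\to0}\frac{\eta^2h(\eta t)+h(t/\eta)}{h(t)}\le C(d)\,(\eta^{2-\alpha}+\eta^\alpha).
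$$
Fix $\eta$ so that the right side is less than $1/2$. For small $t$ we then have $h(\eta t)\le\eta^{-2}h(t)\lesssim(\eta t)^dj(\eta t)$. Thus $h(t)\lesssim t^dj(t)$ on some interval $(0,t_0]$. On $[t_0,R]$, use $h(t)\le h(t_0)$ and $t^dj(t)\ge t_0^dj(R)>0$.

Finally, (5) follows from the first assertion and (4). ∎

## 3. Jumping over a shell

**Lemma 2.** *Let $0<a<a'\le2$ and $b=(a+a')/2$. Let $V\subset B_b$ be open, $x\in V\cap B_a$ and $\tau=\tau_V$. Then*
$$
\mathbb P_x(|X_\tau|\ge b)\ \lesssim\ \mathbb E_x\int_0^\tau h(a'-|X_s|)\,ds\ \lesssim\ \mathbb P_x(|X_\tau|\ge a'), \tag{6}
$$
*with constants depending only on $d$ and $\phi$.*

*Proof.* Put $\delta=b-a=a'-b$. Mollifying the indicator of $\{|y|\ge a+\delta/2\}$ at scale $\delta/2$ gives a smooth function $f$ with
$$
0\le f\le1,\qquad f=0\text{ on }B_a,\qquad f=1\text{ off }B_b,\qquad\|\nabla^2f\|_\infty\lesssim\delta^{-2}.
$$
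For $z\in B_b$ put $\rho=a'-|z|\in(\delta,2]$. We claim that
$$
Lf(z)\ \lesssim\ h(\rho)\ \lesssim\ \int_{|y|\ge a'}j(|y-z|)\,dy. \tag{7}
$$

For the first inequality it suffices to check that
$$
f(z+w)+f(z-w)-2f(z)\lesssim1\wedge\frac{|w|^2}{\rho^2}.
$$
The left side is at most $2$. If $\rho\le4\delta$, the bound follows from Taylor's formula. If $\rho>4\delta$, then $a-|z|=\rho-2\delta>\rho/2$, so the left side vanishes for $|w|\le\rho/2$ and the bound again holds.

For the second inequality, write $z=|z|e$ with $|e|=1$. The ball $B(z+2\rho e,\rho)$ lies in $\{|y|\ge a'\}\cap B(z,3\rho)$. By Lemma 1 with $R=6$ and by (4), the integral in (7) is at least
$$
|B_1|\,\rho^dj(3\rho)\gtrsim h(3\rho)\ge h(\rho)/9 .
$$

Now put $z=X_s$ in (7), integrate over $s<\tau$ and take expectations. By (D), the left side becomes $\mathbb E_xf(X_\tau)\ge\mathbb P_x(|X_\tau|\ge b)$. By (IW), the right side becomes $\mathbb P_x(|X_\tau|\ge a')$. ∎

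In particular, $\mathbb P_x(|X_\tau|\ge b)\le K\,\mathbb P_x(|X_\tau|\ge a')$ for some $K=K(d,\phi)>1$. With $q=1-1/K$, this gives
$$
\mathbb P_x(b\le|X_\tau|<a')\le q\,\mathbb P_x(|X_\tau|\ge b)\le q<1 . \tag{8}
$$

## 4. Proof of the theorem

We may take $Q=0$. Assume first that $M<\infty$. Fix $\theta=\theta(d,\phi)\in(0,1)$ with $\theta^{d+2}>q$. For $k\ge0$ set
$$
a_k=(2-\theta^k)\,r,\qquad b_k=\frac{a_k+a_{k+1}}2,\qquad\tau_k=\tau_{D\cap B_{b_k}},
$$
so that $r=a_0<b_0<a_1<b_1<\dots<2r$. We shall prove that
$$
u(x)\asymp T\cdot\mathbb E_x\tau_0\quad\text{for }x\in D\cap B_r,\qquad\text{where }T=\int_{|y|\ge a_1}u(y)\,j(|y|)\,dy. \tag{9}
$$
The first factor does not depend on $x$, and the second does not depend on $u$. So (9), applied to $u$ and to $v$, gives (2).

It suffices to prove (9) for bounded $u$. Indeed, the bounded functions $u_n(x)=\mathbb E_x[(u\wedge n)(X_{\tau_{D\cap B_{2r}}})]$ satisfy the hypotheses and increase to $u$ everywhere, and (9) passes to the limit by monotone convergence. So let $u$ be bounded, and put $m_k=\sup_{B_{a_k}}u$.

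Let $x\in D\cap B_{a_k}$. By the strong Markov property, $u(x)=\mathbb E_xu(X_{\tau_k})$. If $X_{\tau_k}\in B_{b_k}$, then $X_{\tau_k}\notin D$ and $u(X_{\tau_k})=0$. Thus $u(x)=F_k(x)+N_k(x)$, where the far and near parts are
$$
F_k(x)=\mathbb E_x\big[u(X_{\tau_k});\ |X_{\tau_k}|\ge a_{k+1}\big],\qquad
N_k(x)=\mathbb E_x\big[u(X_{\tau_k});\ b_k\le|X_{\tau_k}|<a_{k+1}\big].
$$

**Step 1: the far part.** Let $|z|<b_k$ and $|y|\ge a_{k+1}$. Then
$$
2|y|\ \ge\ |y-z|\ \ge\ \Big(1-\frac{b_k}{a_{k+1}}\Big)|y|\ \ge\ \frac{(1-\theta)\theta^k}4\,|y| .
$$
If also $|y|<M$, then the monotonicity of $j$ and (5) with $R=2M$ give
$$
j(|y|)\ \lesssim\ j(|y-z|)\ \lesssim\ \theta^{-k(d+2)}\,j(|y|). \tag{10}
$$
Since $u$ vanishes outside $B_M$, (IW) yields
$$
F_k(x)\lesssim\theta^{-k(d+2)}\,T\,\mathbb E_x\tau_k \tag{11}
$$
and, for $k=0$,
$$
F_0(x)\asymp T\,\mathbb E_x\tau_0. \tag{12}
$$

**Step 2: a geometric series.** Apply Lemma 2 with $a=a_k$, $a'=a_{k+1}$ and $V=D\cap B_{b_k}$. Since $h(a_{k+1}-|X_s|)\ge h(2r)\ge h(r)/4$ for $s<\tau_k$, the second inequality in (6) gives $\mathbb E_x\tau_k\lesssim1/h(r)$. By (8), $N_k(x)\le q\,m_{k+1}$. Combining these bounds with (11), and recalling that $u=0$ on $B_{a_k}\setminus D$, we obtain
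$$
m_k\le C_1\,\theta^{-k(d+2)}\frac T{h(r)}+q\,m_{k+1}, \tag{13}
$$
with $C_1=C_1(d,\phi,M)$. The sequence $(m_k)$ is bounded and $q<\theta^{d+2}$, so iteration gives
$$
m_1\le C_1\frac T{h(r)}\sum_{k\ge1}q^{k-1}\theta^{-k(d+2)}\lesssim\frac T{h(r)} .
$$

**Step 3: the near part.** Let $x\in D\cap B_r$. Since $a_1-b_0=(1-\theta)r/2$, (4) gives $h(a_1-b_0)\lesssim h(r)$. By the first inequality in (6) and Step 2,
$$
0\le N_0(x)\le m_1\,\mathbb P_x(|X_{\tau_0}|\ge b_0)\lesssim m_1\,h(a_1-b_0)\,\mathbb E_x\tau_0\lesssim T\,\mathbb E_x\tau_0 .
$$
Adding (12) proves (9). This proves the theorem for finite $M$, and hence [11, Theorem 4.8].

**The extension to $M=\infty$.** Finiteness of $M$ was used only in (10). It therefore suffices to prove (10) for $|y|\ge3$ when $\phi$ is a complete Bernstein function. In that case $\mu$ has a completely monotone density $\int e^{-\lambda s}\,\omega(d\lambda)$, for some positive measure $\omega$. Substituting $s=t\sigma$ in (3) gives
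$$
\psi(t):=t^{d/2-1}j(t)=\iint(4\pi\sigma)^{-d/2}\,e^{-t(\lambda\sigma+1/(4\sigma))}\,d\sigma\,\omega(d\lambda).
$$
By Hölder's inequality $\psi$ is log-convex, so $\psi(t)/\psi(t+2)$ is nonincreasing. Hence $j(t)\lesssim j(t+2)$ for $t\ge1$. For $|y|\ge3$ and $|z|<2$ it follows that
$$
j(|y|)\lesssim j(|y|+2)\le j(|y-z|)\le j(|y|-2)\lesssim j(|y|),
$$
which gives (10). ∎
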